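\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\DG{\mathcal{DG}}
\def\eps{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\d{\partial}
\def\grad{\nabla}
\def\indc{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Euler Limit with Accommodation]{A Short Proof of the Incompressible\\ Euler Limit of the Boltzmann Equation\\ with Accommodation at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bardos, Golse and Paillard derived dissipative solutions of the incompressible Euler equations from renormalized solutions of the Boltzmann equation with Maxwell's boundary condition, when the accommodation coefficient is negligible compared with the Mach number. Their argument treats the boundary, and relies for the momentum flux on [L. Saint-Raymond, Arch. Ration. Mech. Anal. \textbf{166} (2003), 47--80]. We give a short proof of the theorem which includes both parts. The momentum flux is controlled by an inequality for a single function of the velocity, obtained by writing the pressure tensor as an integral over pairs of molecules. Neither the linearized collision operator nor any renormalized fluctuation is used. The boundary term is controlled by one application of Young's inequality.
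\end{abstract}

\keywords{Boltzmann equation; Euler equations; Fluid dynamic limit; Maxwell's boundary condition; Relative entropy; Entropy production; Dissipative solutions}

\subjclass{35Q20, 35Q31, 82B40}

\maketitle

\section{Introduction}

The derivation of incompressible fluid models from the renormalized solutions of DiPerna and Lions \cite{dPL} was undertaken by Bardos, Golse and Levermore \cite{BGL}. For the Euler equations, the limit is sought among the dissipative solutions of P.-L. Lions \cite{Lions}, and the tool is Yau's relative entropy method \cite{Yau}, brought to this problem in \cite{BouGP,LM}. The obstacle is the momentum flux, which must be estimated at second order in the Mach number $\eps$ with only the entropy and its production under control. Saint-Raymond overcame it in \cite{SR03}; see also Chapter 5 of \cite{SRbook}. Her analysis involves renormalized fluctuations, the pseudo-inverse of the linearized collision operator, and a separate study of large velocities.

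Bardos, Golse and Paillard \cite{BGP} extended this result to a vessel whose wall obeys Maxwell's law with accommodation coefficient $\alpha=o(\eps)$. They estimate the boundary term in the relative entropy inequality by means of two lemmas, and then appeal to \cite{SR03}. Golse \cite{Golse} allowed more general reflection kernels, with the same appeal. More recent derivations, such as \cite{JK,JWWZ,BK}, deal with regular solutions of the Boltzmann equation and do not contain the theorem of \cite{BGP}.

The purpose of this paper is to prove that theorem directly, the estimate of the flux included. The starting point is that the pressure tensor of a distribution $F$, with density $\rho$ and mean velocity $U$, is a moment of the relative velocity $z=v-v_*$ of two molecules:
\begin{equation}\label{Pair}
\int(v-U)^{\otimes2}F\,dv=\frac1{2\rho}\iint z^{\otimes2}F(v)F(v_*)\,dvdv_*\,.
\end{equation}
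A collision changes the direction of $z$ and not its length. Hence the pairs with $|z|\le R$ contribute a multiple of the identity, up to an error controlled by the entropy production; the density cancels from this estimate. What remains of the momentum flux is a nonnegative matrix, so that only its trace matters, and this trace is controlled by the relative entropy. The argument is pointwise in time and space, and does not require $F$ to be close to equilibrium.

Several ingredients are borrowed. The angular average in Lemma \ref{L-Aniso} is the one behind the relaxation of the stress for Maxwell molecules \cite{Maxwell,IT}. That the entropy production measures how far $F(v)F(v_*)$ is from being constant on collision spheres is a familiar idea \cite{Desv,Villani}. The use of Young's inequality and of the square root form of the entropy production goes back at least to \cite{BGL}. Nonnegative defects in the momentum flux, with trace bounded by a defect of entropy or energy, occur in \cite{LM,BDS}. Absorbing the boundary term into the Darroz\`es-Guiraud information is the idea of \cite{BGP}. Our contribution is Proposition \ref{P-Flux} with its proof, and the reduction of the two boundary lemmas of \cite{BGP} to Lemma \ref{L-Wall}.

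The paper is organized as follows. Section \ref{S-Set} describes the problem and states the result, Theorem \ref{T-Main}. The momentum flux is treated in section \ref{S-Flux} and the boundary term in section \ref{S-Wall}. Section \ref{S-Conv} completes the proof. Section \ref{S-Rem} contains complements, in particular on a normalization of the initial data which is tacit in \cite{BGP}.

\section{The Boltzmann Equation with Accommodation\\ and its Euler Limit}\label{S-Set}

\subsection{The boundary value problem}

Let $\Om\subset\bR^N$, $N\ge2$, be an open set with $C^1$ boundary and outward unit normal $n_x$. Set
$$
\cM_V(v):=(2\pi)^{-N/2}e^{-|v-V|^2/2}\,,\qquad M:=\cM_0\,.
$$
For a fixed $q>0$, the equation under study is
\begin{equation}\label{Boltz}
\eps\d_tF_\eps+v\cdot\grad_xF_\eps=\frac1{\eps^{1+q}}\cB(F_\eps,F_\eps)\,,\qquad F_\eps|_{t=0}=F^{in}_\eps\,,
\end{equation}
where
$$
\cB(F,F)(v):=\iint_{\bR^N\times\bS^{N-1}}(F'F'_*-FF_*)\,b(z,\om)\,dv_*d\om\,.
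$$
Here $z=v-v_*$, and $F_*,F',F'_*$ are the values of $F$ at $v_*$, $v'=v-(z\cdot\om)\om$ and $v'_*=v_*+(z\cdot\om)\om$. As in \cite{BGP}, the kernel is that of a hard cutoff potential. Thus it depends only on $|z|$ and $|z\cdot\om|$, and
\begin{equation}\label{Kernel}
0<b(z,\om)\le C_b(1+|z|)\,,\qquad\bar b(z):=\int_{\bS^{N-1}}b(z,\om)\,d\om\ge1/C_b\,.
\end{equation}
The involution $(v,v_*)\mapsto(v',v'_*)$ preserves $|z|$ and the measure $b\,dvdv_*d\om$.

For $x\in\d\Om$, let $\mu_x$ be the probability measure $\sqrt{2\pi}(v\cdot n_x)_+M(v)dv$. Maxwell's condition, with coefficient $\alpha=\alpha(\eps)\in[0,1]$, is
\begin{equation}\label{Accom}
F_\eps(t,x,v)=(1-\alpha)F_\eps(t,x,v-2(v\cdot n_x)n_x)+\alpha M(v)\int\frac{F_\eps}M\,d\mu_x
\end{equation}
for $v\cdot n_x<0$.

We write $\cH(\Om)$ for the space of $u\in L^2(\Om;\bR^N)$ that are solenoidal and tangent to $\d\Om$, in the sense that $\int_\Om u\cdot\grad\phi\,dx=0$ for all $\phi\in C^1_c(\overline\Om)$. If $\Om$ is bounded, the solenoidal fields in $C^\infty_c(\Om)$ are dense in $\cH(\Om)$ (Theorem I.1.4 in \cite{Temam}). We also allow any unbounded $\Om$ with this density property.\footnote{This includes the setting of \cite{BGP}, where finite mass and finite relative entropy force $|\Om|<\infty$. Indeed, by de Rham's theorem, an element of $\cH(\Om)$ orthogonal to these fields is a gradient $\grad p$. If $|\Om|<\infty$, then $\grad p$ is an $L^2$ limit of gradients of $H^1$ functions with bounded support, namely $\chi(x/L)\max(-k,\min(k,p))$ with $\chi$ a cutoff, as $L\to\infty$ and then $k\to\infty$. So $\grad p$ is orthogonal to itself.} A \emph{test field} is a vector field $w\in C^1_c(\bR_+\times\overline\Om)$, where $\bR_+=[0,\infty)$, such that $\Div_xw=0$ and $w\cdot n_x=0$ on $\d\Om$. The norm of $L^2(\Om)$ is denoted by $\|\cdot\|$.

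\subsection{Renormalized solutions and a priori estimates}

For a function $F\ge0$ of $v$, the relative entropy, the entropy production (in square root form) and the Darroz\`es-Guiraud information are
\begin{align*}
h(F|\cM_V)&:=\int\Big(F\ln\frac F{\cM_V}-F+\cM_V\Big)dv\,,\\
D(F):=&\iiint\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2b\,dvdv_*d\om\,,\\
\DG_x(F)&:=\frac1{\sqrt{2\pi}}\int G\ln\frac G{\int G\,d\mu_x}\,d\mu_x\,,\qquad G=F/M\,.
\end{align*}
All three are nonnegative. Since $4(\sqrt X-\sqrt Y)^2\le(X-Y)\ln(X/Y)$, the usual entropy production dominates $D$. We write $H$ for the integral of $h$ over $\Om$, and
$$
\rho_\eps:=\int F_\eps\,dv\,,\qquad u_\eps:=\frac1\eps\int vF_\eps\,dv\,,\qquad\cE_\eps:=\frac1{\eps^2}H(F^{in}_\eps|M)\,.
$$

We shall make repeated use of Young's inequality: for a probability measure $\mu$ and $G\ge0$,
\begin{equation}\label{Young}
\int\phi\,G\,d\mu\le\int(G\ln G-G+1)\,d\mu+\int(e^\phi-1)\,d\mu\,.
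\end{equation}
Take $d\mu=Mdv$ and $G=F/M$. The choice $\phi=\frac14(1+|v|^2)$ gives
\begin{equation}\label{Moments}
\int(1+|v|^2)F\,dv\le4h(F|M)+C\,.
\end{equation}
If $F$ has density $\rho$ and mean velocity $U$, the choice $\phi=\ln\rho+U\cdot v-\frac12|U|^2$ gives $h(F|M)\ge\rho\ln\rho-\rho+1+\frac12\rho|U|^2$. After a translation in $v$, this implies
\begin{equation}\label{Macro}
h(F|\cM_V)\ge(\sqrt\rho-1)^2+\tfrac12\rho|U-V|^2\,.
\end{equation}
We also record the identity
\begin{equation}\label{Shift}
h(F|\cM_V)=h(F|M)-\rho U\cdot V+\tfrac12\rho|V|^2\,.
\end{equation}

As in \cite{BGP}, a \emph{renormalized solution} of \eqref{Boltz}, \eqref{Accom} means a solution in the class provided by Mischler's existence theorem \cite{Misch}. Only the following properties of this class are needed; they are listed in Theorem 4.1 of \cite{BGP}.

\smallskip\noindent
a) For each $\phi\in C^1_c((0,\infty)\times\overline\Om)$,
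$$
\int_0^\infty\!\!\int_\Om(\rho_\eps\d_t\phi+u_\eps\cdot\grad_x\phi)\,dxdt=0\,.
$$
b) For each $t\ge0$,
$$
\frac{H(F_\eps|M)(t)}{\eps^2}+\frac1{\eps^{4+q}}\int_0^t\!\!\int_\Om D(F_\eps)\,dxds+\frac\alpha{\eps^3}\int_0^t\!\!\int_{\d\Om}\DG_x(F_\eps)\,dSds\le\cE_\eps\,.
$$
c) If $H(F^{in}_\eps|M)$ is bounded, then for each $T>0$ and each compact $K\subset\overline\Om$, uniformly in $\eps\le1$,
$$
\int_0^T\!\!\int_{K\cap\d\Om}\int(v\cdot n_x)_+^2F_\eps M\,dvdSdt\le C_{K,T}\,.
$$

For completeness we recall why Mischler's solutions satisfy c); see \S2.1 of \cite{Misch}. They are limits of approximate solutions $F$ which conserve momentum and obey b), in a domain smooth enough for $n_x$ to have a $C^1$ extension. Multiply the approximate equation by $v\cdot\zeta(x)$, where $\zeta\in C^1_c(\overline\Om)$ equals $\chi n_x$ on $\d\Om$ with $\chi\ge\indc_K$. This gives
$$
\int_0^T\!\!\int_{\d\Om}\!\int\chi(v\cdot n_x)^2F=\int_0^T\!\!\int_\Om\!\int\grad\zeta:v^{\otimes2}F-\eps\Big[\int_\Om\!\int\zeta\cdot vF\Big]_0^T\,,
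$$
and the right hand side is bounded by \eqref{Moments} and b). The bound passes to the limit because the outgoing traces converge weakly in $L^1$ outside sets of $(t,x)$ of arbitrarily small measure (\S1 of \cite{Misch}).

The local conservation of momentum is not known to hold for renormalized solutions, and is a hypothesis of the theorem of \cite{BGP}. It states that, for each test field $w$ and each $t\ge0$,
\begin{equation}\label{Mom}
\begin{aligned}
\Big[\int_\Om u_\eps\cdot w\,dx\Big]_0^t={}&\int_0^t\!\!\int_\Om u_\eps\cdot\d_tw\,dxds\\
&+\frac1{\eps^2}\int_0^t\!\!\int_\Om\!\int\grad_xw:v^{\otimes2}F_\eps\,dvdxds-B_\eps(t)\,,
\end{aligned}
\end{equation}
with the boundary term
$$
B_\eps(t):=\frac\alpha{\eps^2}\int_0^t\!\!\int_{\d\Om}\int(w\cdot v)(v\cdot n_x)_+F_\eps\,dvdSds\,.
$$

\subsection{The Euler limit}

For a test field $w$, set
$$
E(w):=\d_tw+w\cdot\grad_xw\,,\qquad\gamma_w(t):=\sup_{x\in\Om,\,|e|=1}\big(-\grad_xw(t,x):e^{\otimes2}\big)\ge0\,.
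$$

\begin{Def}[P.-L. Lions \cite{Lions}]
A dissipative solution of the incompressible Euler equations in $\Om$ with initial data $u^{in}\in\cH(\Om)$ is a weakly continuous map $u:\bR_+\to\cH(\Om)$ such that $u(0)=u^{in}$ and, for each test field $w$ and each $t\ge0$,
\begin{equation}\label{Diss}
\begin{aligned}
\tfrac12\|u(t)-w(t)\|^2\le{}&\tfrac12\,e^{\int_0^t\Gamma}\,\|u^{in}-w(0)\|^2\\
&-\int_0^te^{\int_s^t\Gamma}\int_\Om E(w)\cdot(u-w)\,dxds\,,
\end{aligned}
\end{equation}
with $\Gamma=2\gamma_w$.
\end{Def}

Definition 2.1 of \cite{BGP} has $\Gamma=4\gamma_w$; we shall obtain \eqref{Diss} for every locally integrable $\Gamma\ge2\gamma_w$. The sign in front of $E(w)$ is misprinted there (with the other sign, $u=0$ would not be a solution). The compact support of test fields is no restriction when $\Om$ is bounded, and is required in the proof of \cite{BGP} as well.

\begin{Thm}\label{T-Main}
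Let $u^{in}\in\cH(\Om)$, and let the initial data satisfy, as $\eps\to0$,
\begin{equation}\label{Data}
\frac1{\eps^2}H(F^{in}_\eps|\cM_{\eps u^{in}})\to0\,,
\end{equation}
together with the normalization
\begin{equation}\label{Energy}
\cE_\eps\to\cE:=\tfrac12\|u^{in}\|^2\,,
\end{equation}
which follows from \eqref{Data} if $u^{in}$ is bounded. Let $F_\eps$ be renormalized solutions of \eqref{Boltz}, \eqref{Accom} satisfying \eqref{Mom}, and assume that
$$
\alpha(\eps)=o(\eps)\,.
$$
Then, as $\eps\to0$, the family $u_\eps=\frac1\eps\int vF_\eps\,dv$ is weakly relatively compact in $L^\infty(\bR_+;L^1(K))$ for each compact $K\subset\overline\Om$, and all its limit points are dissipative solutions of the incompressible Euler equations with initial data $u^{in}$.
\end{Thm}

Weak convergence means here convergence against every function in $L^1(\bR_+;L^\infty(K))$.

This is Theorem 4.2 of \cite{BGP}. Condition \eqref{Energy} is not displayed there, but it is used: it identifies the limit of the initial term in the relative entropy inequality for $w=0$. For unbounded $u^{in}$ it cannot simply be dropped, since \eqref{Data} alone does not even make $u_\eps$ bounded. We prove this, and the assertion about bounded $u^{in}$, in section \ref{SS-Data}.

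\section{Control of the Momentum Flux}\label{S-Flux}

In this section $F\ge0$ is a function of $v$ alone, and $C$ denotes constants depending only on $N$ and $C_b$.

\begin{Prop}\label{P-Flux}
Let $S$ be a traceless matrix and $\gamma:=\max_{|e|=1}(-S:e^{\otimes2})$. Let $V\in\bR^N$, $0<a<1$ and $r\ge1$. If $h(F|\cM_V)<\infty$, then
\begin{equation}\label{Flux}
-\int S:(v-V)^{\otimes2}F\,dv\le\frac{2\gamma}a\big(h(F|\cM_V)+C_ae^{-r}\big)+C|S|\,r^{13}\sqrt{D(F)}\,,
\end{equation}
where $C_a$ depends only on $a$ and $N$.
\end{Prop}

Since $D$ is invariant under translations in $v$, we may take $V=0$. We may also assume that $\rho:=\int F\,dv>0$. The second moments of $F$ are finite by \eqref{Moments}. Write
$$
\int v^{\otimes2}F\,dv=\Theta+Q\,,\qquad\Theta:=\frac1{2\rho}\iint_{|z|\le2r^2}z^{\otimes2}FF_*\,dvdv_*\,.
$$
By \eqref{Pair}, the matrix
$$
Q=\rho\,U^{\otimes2}+\frac1{2\rho}\iint_{|z|>2r^2}z^{\otimes2}FF_*\,dvdv_*
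$$
is nonnegative, so that $-S:Q\le\gamma\Tr Q$. As $\gamma\ge0$, the proposition follows from the next two lemmas.

\begin{Lem}\label{L-Aniso}
One has $|S:\Theta|\le C|S|\,r^{13}\sqrt{D(F)}$.
\end{Lem}

\begin{proof}
Let $\theta$ be the angle between $z$ and $\om$, and $z':=v'-v'_*$. Then $|z'|=|z|$ and $z'\cdot z=-|z|^2\cos2\theta$. The symmetric matrix $\int(z^{\otimes2}-z'^{\otimes2})b\,d\om$ is traceless and commutes with the orthogonal maps fixing $z$. It is therefore equal to $\lambda(z^{\otimes2}-\frac1N|z|^2I)$ for some scalar $\lambda$, which is found by contracting with $z^{\otimes2}$. Thus
\begin{equation}\label{Angular}
\int S:(z^{\otimes2}-z'^{\otimes2})\,b\,d\om=\lambda\,S:z^{\otimes2}\,,\qquad\lambda=\tfrac N{N-1}\int b\,\sin^22\theta\,d\om\,,
\end{equation}
and $\lambda$ depends only on $|z|$. By \eqref{Kernel} and H\"older's inequality,
$$
\frac1{C_b}\le\Big(\int b\,\sin^22\theta\,d\om\Big)^{1/5}\Big(\int\frac{b\,d\om}{|\sin2\theta|^{1/2}}\Big)^{4/5}\le C\lambda^{1/5}(1+|z|)^{4/5}\,,
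$$
so that $1/\lambda\le C(1+|z|)^4$.

Set $\Phi(z):=\indc_{|z|\le2r^2}\,\lambda^{-1}S:z^{\otimes2}$, a bounded function with bounded support. By \eqref{Angular} and the change of variables $(v,v_*)\mapsto(v',v'_*)$,
$$
2\rho\,S:\Theta=\iiint FF_*\,(\Phi(z)-\Phi(z'))\,b=\iiint(FF_*-F'F'_*)\,\Phi(z)\,b\,.
$$
Factor $FF_*-F'F'_*$ as a difference of squares and apply the Cauchy-Schwarz inequality. Since $|\Phi(z)|\le|S|\,|z|^2\lambda^{-1}\indc_{|z|\le2r^2}$, and this majorant is unchanged by collisions,
\begin{align*}
(2\rho\,S:\Theta)^2&\le D(F)\iiint2(FF_*+F'F'_*)\,\Phi(z)^2\,b\\
&\le4\rho^2D(F)\,|S|^2\sup_{|z|\le2r^2}\frac{|z|^4\,\bar b}{\lambda^2}\,.
\end{align*}
The factor $4\rho^2$ cancels, and the supremum is at most $C(1+2r^2)^{13}\le Cr^{26}$.
\end{proof}

\begin{Lem}\label{L-Trace}
One has $\frac a2\Tr Q\le h(F|M)+C_ae^{-r}$.
\end{Lem}

\begin{proof}
Let $\pi$ be the nearest point projection on the ball $\{|v|\le r\}$. Then
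$$
|z|^2\indc_{|z|\le2r^2}\ge|\pi v-\pi v_*|^2-4r^2\big(\indc_{|v|>r^2}+\indc_{|v_*|>r^2}\big)\,.
$$
Indeed, for $|z|\le2r^2$ this holds because $\pi$ is $1$-Lipschitz. Otherwise $|v|$ or $|v_*|$ exceeds $r^2$, and the right hand side is nonpositive. Integrate against $FF_*/2\rho$, and set $\xi:=\rho^{-1}\int\pi v\,F\,dv$. We obtain
$$
\Tr\Theta\ge\int\big(|\pi v-\xi|^2-4r^2\indc_{|v|>r^2}\big)F\,dv\,,
$$
that is,
$$
\tfrac12\Tr Q\le\int\psi F\,dv\,,\qquad\psi(v):=\tfrac12|v|^2-\tfrac12|\pi v-\xi|^2+2r^2\indc_{|v|>r^2}\,.
$$
For $|v|\le r$, the function $\psi(v)=\xi\cdot v-\frac12|\xi|^2$ is affine. For $|v|>r$, it is at most $\frac12|v|^2+2|v|$. Hence
$$
\int e^{a\psi}M\,dv\le e^{(a^2-a)|\xi|^2/2}+e^{-r}\int e^{a|v|^2/2+3|v|}M\,dv\le1+C_ae^{-r}\,,
$$
and the lemma is \eqref{Young} with $d\mu=Mdv$ and $\phi=a\psi$.
\end{proof}

\section{Control of the Boundary Term}\label{S-Wall}

In \cite{BGP}, the boundary term is first bounded in terms of the outgoing mass flux, and this flux is then estimated separately. Both steps can be avoided by including the quantity that appears in c) in the function $\phi$ of Young's inequality.

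\begin{Lem}\label{L-Wall}
There are $s_0,\kappa>0$, depending only on $N$, with the following property. If $F\ge0$ has $\DG_x(F)<\infty$, if $e\cdot n_x=0$ and $|e|\le1$, and if $0<s\le s_0$, then
$$
\Big|\int(e\cdot v)(v\cdot n_x)_+F\,dv\Big|\le\frac1s\,\DG_x(F)+\kappa s\int(v\cdot n_x)_+^2FM\,dv\,.
$$
\end{Lem}

\begin{proof}
Both sides are homogeneous of degree $1$ in $F$, so we may assume that $G=F/M$ has $\int G\,d\mu_x=1$. Put
$$
\beta:=(v\cdot n_x)_+M\,,\qquad\kappa:=\Big(\int\beta\,d\mu_x\Big)^{-1},\qquad\phi:=\pm s\,e\cdot v-\kappa s^2\beta\,.
$$
Under $\mu_x$, the variable $e\cdot v$ is a centered Gaussian of variance $|e|^2$, and $\beta$ is bounded. By Taylor's formula, uniformly in $e$,
$$
\int(e^\phi-1)\,d\mu_x=\big(\tfrac12|e|^2-1\big)s^2+O(s^3)\,,
$$
which is negative for $0<s\le s_0$. Then \eqref{Young} gives $\int\phi\,G\,d\mu_x\le\sqrt{2\pi}\,\DG_x(F)$, and it remains to divide by $\sqrt{2\pi}\,s$.
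\end{proof}

Let $w\ne0$ be a test field, supported in $\bR_+\times K$ with $K$ compact. Apply the lemma with $e=w/\|w\|_{L^\infty}$ and $s=L\eps$, where $L>0$ is fixed and $\eps$ is small (such a free parameter is also used in \cite{Golse}). By b) and c),
$$
\sup_{t\le T}|B_\eps(t)|\le\|w\|_{L^\infty}\Big(\frac{\cE_\eps}L+\kappa L\,C_{K,T}\,\frac\alpha\eps\Big)\,.
$$
Letting $\eps\to0$ and then $L\to\infty$, we find, under the assumptions of Theorem \ref{T-Main}, that
\begin{equation}\label{Bto0}
B_\eps\to0\quad\text{uniformly on }[0,T]\,.
\end{equation}

\section{Convergence to the Euler Equations}\label{S-Conv}

We now prove Theorem \ref{T-Main}. Below, $o(1)$ denotes a quantity that vanishes with $\eps$, uniformly for times in $[0,T]$, when $T$, the test field $w$ and the number $a\in(0,1)$ are fixed.

\subsection{Weak compactness}

Set $\tilde u_\eps:=u_\eps/\sqrt{\rho_\eps}$, with $\tilde u_\eps=0$ where $\rho_\eps=0$. By \eqref{Macro} and b), at each time,
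$$
\eps^{-2}\|\sqrt{\rho_\eps}-1\|^2+\tfrac12\|\tilde u_\eps\|^2\le\cE_\eps\,.
$$
Therefore, uniformly in $t\ge0$, one has $\rho_\eps\to1$ in $L^1(K)$ for each compact $K\subset\overline\Om$, and
$$
u_\eps-\tilde u_\eps=(\sqrt{\rho_\eps}-1)\tilde u_\eps\to0\quad\text{in }L^1(\Om)\,.
$$
As $\tilde u_\eps$ is bounded in $L^\infty(\bR_+;L^2(\Om))$, the compactness assertion follows from the Banach-Alaoglu theorem. From now on we work along a sequence for which $u_\eps$ converges weakly to some $u$. For a.e.\ $t$, one has $\frac12\|u(t)\|^2\le\cE$, and passing to the limit in a) shows that $u(t)\in\cH(\Om)$.

At $t=0$, inequality \eqref{Macro} with $V=\eps u^{in}(x)$ and assumption \eqref{Data} give
\begin{equation}\label{Init}
\|\sqrt{\rho_\eps(0)}-1\|+\|\tilde u_\eps(0)-\sqrt{\rho_\eps(0)}\,u^{in}\|\to0\,.
\end{equation}
Hence $\tilde u_\eps(0)$, and with it $u_\eps(0)$, converges to $u^{in}$ in $L^1(K)$.

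\subsection{The flux term and continuity in time}

Let $w$ be a test field supported in $\bR_+\times K$, and let $W$ stand for either $0$ or $w$. Apply Proposition \ref{P-Flux} at each $(t,x)\in[0,T]\times K$, with
$$
S=\grad_xw\,,\qquad V=\eps W\,,\qquad r=3|\ln\eps|\,.
$$
By b) and the Cauchy-Schwarz inequality,
$$
\frac1{\eps^2}\int_0^T\!\!\int_K\big(e^{-r}+r^{13}\sqrt{D(F_\eps)}\big)dxdt=O\big(\eps+\eps^{q/2}|\ln\eps|^{13}\big)\,.
$$
Consequently, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{FluxInt}
\begin{aligned}
-\frac1{\eps^2}\int_{t_1}^{t_2}\!\!\int_\Om\!\int\grad_xw&:(v-\eps W)^{\otimes2}F_\eps\,dvdxds\\
&\le\frac2a\int_{t_1}^{t_2}\frac{\gamma_w}{\eps^2}\,H(F_\eps|\cM_{\eps W})\,ds+o(1)\,.
\end{aligned}
\end{equation}

Take first $w$ independent of time on $[0,T]$. Use \eqref{FluxInt} for $w$ and $-w$, with $W=0$ and $a=\frac12$. Together with \eqref{Mom}, \eqref{Bto0} and b), this yields
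$$
\Big|\int_\Om(u_\eps(t_2)-u_\eps(t_1))\cdot w\,dx\Big|\le4\cE_\eps\|\grad_xw\|_{L^\infty}(t_2-t_1)+o(1)\,.
$$
By Ascoli's argument, $t\mapsto\int_\Om u(t)\cdot w\,dx$ agrees a.e.\ with a Lipschitz function whose value at $0$ is $\int_\Om u^{in}\cdot w\,dx$. Such fields $w$ are dense in $\cH(\Om)$. After a modification on a null set of times, $u$ is therefore weakly continuous with values in $\cH(\Om)$, and
\begin{equation}\label{Cont}
u(0)=u^{in}\,,\qquad\tfrac12\|u(t)\|^2\le\cE\quad\text{for all }t\ge0\,.
\end{equation}

\subsection{The dissipative inequality}

Let now $w$ be any test field, and define
\begin{align*}
X_\eps(t)&:=\cE_\eps-\int_\Om\big(u_\eps\cdot w-\tfrac12\rho_\eps|w|^2\big)dx\,,\\
X(t)&:=\cE-\int_\Om\big(u\cdot w-\tfrac12|w|^2\big)dx\,.
\end{align*}
Then $X_\eps\to X$ weakly-$*$ in $L^\infty(0,T)$, and $X_\eps(0)\to X(0)$. By \eqref{Shift} and b),
\begin{equation}\label{Major}
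\eps^{-2}H(F_\eps|\cM_{\eps w})(t)\le X_\eps(t)\,.
\end{equation}
The function $X$ is continuous, and \eqref{Energy} and \eqref{Cont} imply that
\begin{equation}\label{XBounds}
X(t)\ge\tfrac12\|u(t)-w(t)\|^2\,,\qquad X(0)=\tfrac12\|u^{in}-w(0)\|^2\,.
\end{equation}

In \eqref{Mom}, substitute
\begin{align*}
\frac1{\eps^2}\int\grad_xw:v^{\otimes2}F_\eps\,dv={}&\frac1{\eps^2}\int\grad_xw:(v-\eps w)^{\otimes2}F_\eps\,dv\\
&+(u_\eps-\rho_\eps w)\cdot(w\cdot\grad_xw)+u_\eps\cdot\grad_x\tfrac12|w|^2\,.
\end{align*}
Using \eqref{Bto0}, and replacing $\rho_\eps$ by $1$ at the cost of an error $o(1)$, we get
\begin{align*}
X_\eps(t)-X_\eps(0)={}&-\frac1{\eps^2}\int_0^t\!\!\int_\Om\!\int\grad_xw:(v-\eps w)^{\otimes2}F_\eps\,dvdxds\\
&-\int_0^t\!\!\int_\Om\big(E(w)\cdot(u_\eps-w)+u_\eps\cdot\grad_x\tfrac12|w|^2\big)dxds+o(1)\,.
\end{align*}
By \eqref{FluxInt} with $W=w$ and \eqref{Major}, the first term on the right hand side is at most $\frac2a\int_0^t\gamma_wX_\eps\,ds+o(1)$. The resulting inequality is affine in $X_\eps$ and $u_\eps$, so we can pass to the weak limit. The term $\int_\Om u\cdot\grad_x\frac12|w|^2dx$ vanishes because $u(s)\in\cH(\Om)$. Letting $a\to1$ afterwards, we obtain
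$$
X(t)\le X(0)+\int_0^t\Big(2\gamma_wX-\int_\Om E(w)\cdot(u-w)\,dx\Big)ds
$$
for a.e.\ $t$, and then for all $t$ by continuity. Since $X\ge0$, we may replace $2\gamma_w$ by any locally integrable $\Gamma\ge2\gamma_w$. Gronwall's lemma and \eqref{XBounds} now give \eqref{Diss}, and the proof of Theorem \ref{T-Main} is complete. \qed

\section{Conclusion and final remarks}\label{S-Rem}

\subsection{The initial data}\label{SS-Data}

The convergence \eqref{Init} uses only \eqref{Data}. If $u^{in}$ is bounded, or if $\rho_\eps(0)$ is uniformly bounded, it shows that $\sqrt{\rho_\eps(0)}\,u^{in}$ and $\tilde u_\eps(0)$ both converge to $u^{in}$ in $L^2(\Om)$. Then, by \eqref{Shift} and \eqref{Data},
$$
\cE_\eps=o(1)+\int_\Om\Big(\tilde u_\eps(0)\cdot\sqrt{\rho_\eps(0)}\,u^{in}-\tfrac12\rho_\eps(0)|u^{in}|^2\Big)dx\to\tfrac12\|u^{in}\|^2\,,
$$
so that \eqref{Energy} is automatic in these cases.

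For general $u^{in}\in\cH(\Om)$, condition \eqref{Data} is not sufficient by itself. Let $\Om$ be a bounded domain containing the origin, and let
$$
u^{in}(x)=\chi(|x|)\,|x|^{-3/2}(-x_2,x_1,0,\dots,0)\in\cH(\Om)\,,
$$
where $\chi$ is a smooth cutoff with small support, equal to $1$ near $0$. On the ball $A_\eps$ with center $(2\eps^8,0,\dots,0)$ and radius $\eps^8$, one has $|u^{in}|\ge c\eps^{-4}$. The data
$$
F^{in}_\eps=\big(1+\eps^3|A_\eps|^{-1}\indc_{A_\eps}\big)\cM_{\eps u^{in}}
$$
have finite mass, energy and entropy. They satisfy \eqref{Data}, because $H(F^{in}_\eps|\cM_{\eps u^{in}})=O(\eps^3|\ln\eps|)$. Yet $\int_{A_\eps}|u_\eps(0)|\,dx\ge c/\eps$. A renormalized solution is continuous in time with values in $L^1$ and has bounded energy, so that $u_\eps\in C(\bR_+;L^1(\Om))$. Hence $u_\eps$ is unbounded in $L^\infty(\bR_+;L^1(\overline\Om))$, whichever solutions are chosen.

If $\cE_\eps$ converges to a finite limit $\cE>\frac12\|u^{in}\|^2$, the proof above still applies. It gives \eqref{Diss} with $\cE-\frac12\|u^{in}\|^2$ added to $\frac12\|u^{in}-w(0)\|^2$. Note also that \eqref{Data} was used only to obtain the convergence of $u_\eps(0)$, for which weak convergence in $L^1(K)$ would suffice. In particular, the theorem holds for data converging entropically to $u^{in}\cdot v$ in the sense of \cite{BGL}.

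\subsection{Other collision kernels}

The bounds \eqref{Kernel} served only, in Lemma \ref{L-Aniso}, to show that $|z|^4\bar b/\lambda^2$ is locally bounded with polynomial growth. For $b=|z|^\sigma c(|\cos\theta|)$, with $-N<\sigma\le1$ and $c$ positive a.e.\ and integrable on the sphere, this quantity is a constant times $|z|^{4-\sigma}$. The proof therefore applies to solutions satisfying a), b), c) and \eqref{Mom} for hard spheres and for soft cutoff potentials, although these violate \eqref{Kernel}.

Finally, the present argument does not remove the hypothesis \eqref{Mom}, and it says nothing about the regime where $\alpha/\eps$ stays away from $0$. Both questions were raised in \cite{BGP}.

\end{document}
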